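\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\meq}[1]{(\ref{#1})}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\tF}{\tilde F}
\newcommand{\GF}{G^{ab}F_{ab}}
\newcommand{\axis}{\mathcal{I}}

\title{Smarr formulas without coupling terms for rotating black holes in nonlinear gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Smarr formula of a black hole carrying a nonlinear gauge field contains a volume integral that depends on the Lagrangian and its couplings. We show that this integral is fixed by the renormalized affine length $\ell$ of the rotation axis. As a result, asymptotically flat, stationary and axisymmetric black holes obey
$3M=\kappa A/4\pi+4\Omega_HJ+2\Phi_HQ+2\Psi_HP+\ell$
for every Lagrangian. Such a formula was previously known in spherical symmetry. We also obtain a second formula of this kind, which governs frame dragging on the axis. Both allow several horizons and degenerate horizons. For extremal rotating horizons our method gives an area formula with no integral at all. From it we derive an inequality between the area, the charges and their potentials that holds in all causal theories and is optimal for every value of the rotation parameter. Bardeen and Born-Infeld black holes serve as applications.
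\end{abstract}

\section{Introduction}

Einstein gravity coupled to a nonlinear gauge (NLG) field, also called nonlinear electrodynamics, is defined by the action
\begin{equation}
\frac{1}{16\pi}\int d^4x\sqrt{-g}\,\big[R-h(F,\tF,\beta_j)\big]\,, \label{action}
\end{equation}
where $F=F_{ab}F^{ab}$, $\tF=F_{ab}{*F}^{ab}$, and the $\beta_j$ are couplings. The choice $h=F$ gives Maxwell theory. Other choices give Born-Infeld (BI) theory \cite{bi} and the source of the Bardeen black hole \cite{abg}.

Rasheed \cite{rasheed} derived the first law at fixed couplings and observed that the usual Smarr formula fails. Zhang and Gao \cite{zg} allowed the couplings to vary. With the rotation term included, their first law is
\begin{equation}
\delta M=\frac{\kappa}{8\pi}\delta A+\Omega_H\delta J+\Phi_H\delta Q+\Psi_H\delta P+\sum_jK_j\delta\beta_j\,,\qquad
K_j=\frac{1}{16\pi}\int_\Sigma\frac{\partial h}{\partial\beta_j}\,dV\,. \label{first}
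\end{equation}
Here $\Sigma$ joins the horizon to infinity, and $dV$ is the spacetime volume form contracted with the stationary Killing field. If $\beta_j$ has length dimension $b_j$, scaling gives
\begin{equation}
M=\frac{\kappa A}{4\pi}+2\Omega_HJ+\Phi_HQ+\Psi_HP+\Delta\,,\qquad
\Delta=\sum_jb_jK_j\beta_j=\frac12\int_\Sigma T\,dV\,, \label{old}
\end{equation}
where $T$ is the trace of the stress-energy tensor. Gulin and Smoli\'c \cite{gs} proved the trace form of \eq{old} directly for rotating black holes. Bokuli\'c, Juri\'c and Smoli\'c \cite{bjs} established the first law for rotating black holes and for both invariants. Recently Barbagallo and Ort\'in \cite{bo} derived both laws from generalized Komar charges by promoting the coupling to a field (see also \cite{htu}).

In all these treatments, $\Delta$ must be computed from the Lagrangian and the fields in the whole exterior. An auxiliary potential turns it into a surface term \cite{bo}, but finding that potential requires the same integration. Spherical black holes are an exception. Using the explicit solution, D\'iaz-Alonso and Rubiera-Garc\'ia \cite{dr} found
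\begin{equation}
3M=\frac{\kappa A}{4\pi}+2\Phi_HQ+r_h\,, \label{sph}
\end{equation}
where $r_h$ is the horizon radius. Neither $h$ nor any coupling appears here.

Does a formula of this kind survive rotation? The method of \cite{dr} cannot decide, because no general rotating solution is available. Even in BI theory, the rotating black holes are known only approximately, numerically \cite{cw}, or in the extremal near-horizon limit \cite{hhk}. We shall prove, without solving the field equations, that
\begin{equation}
3M=\frac{\kappa A}{4\pi}+4\Omega_HJ+2\Phi_HQ+2\Psi_HP+\ell\,,\qquad \Delta=\frac{\ell-M}{2}-\frac{\kappa A}{8\pi}\,. \label{intro1}
\end{equation}
The length $\ell$ is read off from the metric on the rotation axis, and it reduces to $r_h$ in the spherical case. The two equations in \meq{intro1} imply \eq{old}, while \eq{old} implies neither of them. A second formula independent of $h$ determines the integrated frame dragging on the axis. We need no energy condition, circularity or bifurcation surface, and the horizon may be disconnected.

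For an extremal horizon, the known entropy formula contains the integral of the Lagrangian over the horizon \cite{rotatt,nheg}. We replace that integral by data at the two poles. This leads to the inequality
\begin{equation}
4kJ+2eQ+2\tilde eP\ \ge\ \frac{A}{4\pi}\,\max\Big\{2,\frac{3+k^2}{2}\Big\}\,, \label{intro2}
\end{equation}
where $k$, $e$, $\tilde e$ are the near-horizon potentials conjugate to $J$, $Q$, $P$. It holds under the dominant and strong energy conditions, which are satisfied by causal theories \cite{rt}. We show that it cannot be improved for any $k$.

Our tools have a long history. The twist forms of two commuting Killing fields were introduced by Geroch \cite{geroch} in vacuum and by Kinnersley \cite{kinn} in Einstein-Maxwell theory, where integrals along horizon and axis rods yield mass formulas \cite{tomi,cg}. The twist identity for one Killing field is known in NLG theories \cite{cpx,bjs2}. That gravitational volume integrals can be evaluated on the fixed points of a Killing field goes back to Gibbons and Hawking \cite{gh}. The point of this paper is that the scalar part of the Ricci tensor, which spoils the usual Smarr formula, cancels from the mixed twist form of the stationary and axial Killing fields.

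Section \ref{sec-twist} derives the twist identities, and section \ref{sec-smarr} integrates them to obtain the Smarr formulas. In section \ref{sec-first} we evaluate the coupling terms of the first law. Extremal horizons are treated in section \ref{sec-ext}. Sections \ref{sec-bardeen} and \ref{sec-bi} contain the applications to Bardeen and BI black holes, the latter including the optimality of \meq{intro2}. We conclude in section \ref{sec-con}.

\section{Twist identities for nonlinear gauge fields} \label{sec-twist}

We use signature $(-+++)$, the orientation $\epsilon_{tr\theta\phi}>0$, and ${*F}_{ab}=\frac12\epsilon_{abcd}F^{cd}$. Define
\begin{equation}
G_{ab}=h_FF_{ab}+h_{\tF}\,{*F}_{ab}\,,
\end{equation}
where subscripts on $h$ denote partial derivatives, and write $\bF$, $\bG$ for the two-forms. The field equations of \meq{action} are $d\bF=0$, $d{*\bG}=0$ and Einstein's equation with
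\begin{equation}
T_{ab}=\frac1{4\pi}\Big(G_a{}^cF_{bc}-\frac14hg_{ab}\Big)\,,\qquad 4\pi T=\GF-h\,. \label{stress}
\end{equation}
Hence
\begin{equation}
R_{ab}=2G_a{}^cF_{bc}+fg_{ab}\,,\qquad R=2\GF+4f=-8\pi T\,, \label{ricci}
\end{equation}
with $f=h/2-\GF$.

Let $\xi$ and $m$ be commuting Killing fields that preserve $\bF$, and suppose that $m$ vanishes on an axis. Below, $\zeta$ and $\eta$ denote constant linear combinations of $\xi$ and $m$, and we use the same symbol for a vector and its dual one-form. The forms $i_\zeta\bF$ and $i_\zeta{*\bG}$ are closed, so there are local potentials, linear in $\zeta$, with
\begin{equation}
d\Phi_\zeta=i_\zeta\bF\,,\qquad d\Psi_\zeta=-i_\zeta{*\bG}\,. \label{pot}
\end{equation}
The scalars $\bF(\xi,m)$ and ${*\bG}(\xi,m)$ are constant and vanish on the axis. Thus all the potentials are invariant under both Killing fields.

Consider the one-forms
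\begin{equation}
\omega[\zeta,\eta]=-i_\zeta{*d\eta}\,,\qquad\text{that is,}\qquad \omega[\zeta,\eta]_a=\epsilon_{abcd}\zeta^b\nabla^c\eta^d\,.
\end{equation}
Since $*d\eta$ is invariant under $\zeta$, we have $d\omega[\zeta,\eta]=i_\zeta d{*d\eta}$. The Komar identity \cite{wald} states that $d{*d\eta}=2i_X\epsilon$, where $X^a=R^a{}_b\eta^b$. By \eq{ricci},
\begin{equation}
X^a=2G^{ac}\nabla_c\Phi_\eta+f\eta^a\,,\qquad i_X\epsilon=2\,d\Phi_\eta\wedge{*\bG}+f\,i_\eta\epsilon\,.
\end{equation}
Contracting with $\zeta$ and using \eq{pot}, we find
\begin{equation}
d\omega[\zeta,\eta]=4\,d\Phi_\eta\wedge d\Psi_\zeta+2f\,i_\zeta i_\eta\epsilon\,. \label{master}
\end{equation}
The last term is antisymmetric in $\zeta$ and $\eta$. The symmetric part of \eq{master} therefore shows that the three one-forms
\begin{align}
\alpha_0&=\omega[m,m]-2(\Phi_md\Psi_m-\Psi_md\Phi_m)\,,\\
\alpha_1&=\omega[\xi,m]+\omega[m,\xi]-4(\Phi_\xi d\Psi_m-\Psi_\xi d\Phi_m)\,,\\
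\alpha_2&=\omega[\xi,\xi]-2(\Phi_\xi d\Psi_\xi-\Psi_\xi d\Phi_\xi)
\end{align}
are closed for every $h$.

For the antisymmetric part, put $\nu=i_mi_\xi\epsilon$. Contracting $\bF\wedge{*\bG}=\frac12\GF\,\epsilon$ with $\xi$ and then with $m$ gives
\begin{equation}
\tfrac12\GF\,\nu=d\Phi_\xi\wedge d\Psi_m-d\Phi_m\wedge d\Psi_\xi=d(\Phi_\xi d\Psi_m+\Psi_\xi d\Phi_m)\,. \label{gf}
\end{equation}
Together with Eqs.~\meq{ricci} and \meq{master}, this yields
\begin{equation}
d\gamma=R\,\nu\,,\qquad \gamma=\omega[m,\xi]-\omega[\xi,m]\,. \label{gamma}
\end{equation}

\section{Smarr formulas for rotating NLG black holes} \label{sec-smarr}

We now take $\xi$ to be the stationary Killing field and $m$ the axial one, with period $2\pi$. Our assumptions are the following.
\begin{itemize}
\item[(a)] There is an $m$-invariant hypersurface $\Sigma$, transverse to $\xi$ in its interior. It is diffeomorphic to $\mathbb{R}^3$ with $N$ disjoint balls centered on the $z$ axis removed, and $m$ is the standard rotation about this axis. The fields $g_{ab}$, $\bF$, $\bG$ are smooth on a neighborhood of $\Sigma$, including its boundary.
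\item[(b)] Each boundary sphere $S_i$ is a cross section of a Killing horizon of $\chi_i=\xi+\Omega_im$. Its area is $A_i$, and its surface gravity $\kappa_i$ is constant, possibly zero. On $S_i$ we have $h_F\neq0$.
\item[(c)] At large $r$ there are coordinates with $\xi=\partial_t$, $m=\partial_\phi$ and $\Sigma=\{t=0\}$. In the associated Cartesian components, the metric differs from the Schwarzschild metric of mass $M$ and areal radius $r$ by $O(r^{-1-\varepsilon})$, with first derivatives $O(r^{-2-\varepsilon})$, for some $\varepsilon>0$. The fields $\bF$ and $\bG$ are $O(r^{-2})$.
\end{itemize}
Since $\Sigma$ is simply connected, the potentials exist globally on it. We choose $\Phi_\xi$ and $\Psi_\xi$ to vanish at infinity, and we set $dV=i_\xi\epsilon$.

The idea is to apply Stokes' theorem on the half plane $\phi=0$ in $\Sigma$, cut off at a large radius $r$ and oriented by $dr\wedge d\theta$. Let $c_\infty$ be the meridian at radius $r$ and $c_i$ the meridian of $S_i$, all directed from north to south. Let $\axis$ be the union of the $N+1$ axis segments, directed from south to north. For any one-form $\alpha$,
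\begin{equation}
\int d\alpha=\int_{c_\infty}\alpha+\int_\axis\alpha-\sum_i\int_{c_i}\alpha\,. \label{stokes}
\end{equation}
An $m$-invariant two-form $\mathbf B$ on an invariant sphere with meridian $c$ satisfies $\oint\mathbf B=-2\pi\int_ci_m\mathbf B$. With the charges $Q=\frac1{4\pi}\oint{*\bG}$ and $P=\frac1{4\pi}\oint\bF$, it follows that
\begin{equation}
\int_c\omega[m,\eta]=\frac1{2\pi}\oint{*d\eta}\,,\qquad \int_cd\Psi_m=2Q\,,\qquad\int_cd\Phi_m=-2P\,. \label{merid}
\end{equation}

\medskip
\noindent{\bf Calculating the horizon terms:}

The forms $\alpha_1$, $\alpha_2$ and $\gamma$ do not depend on the additive constants in $\Phi_m$ and $\Psi_m$. On each $S_i$ separately, we may therefore fix these constants so that $\Phi_m$ and $\Psi_m$ take opposite values at the two poles. Appendix \ref{app-hor} shows that
\begin{equation}
\Phi_i=\Phi_\xi+\Omega_i\Phi_m\,,\qquad\Psi_i=\Psi_\xi+\Omega_i\Psi_m \label{horpot}
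\end{equation}
are constant on $S_i$, that $\omega[\chi_i,m]$ and $\omega[\chi_i,\chi_i]$ vanish along $c_i$, and that
\begin{equation}
\int_{c_i}\omega[m,\chi_i]=-\frac{\kappa_iA_i}{\pi}\,. \label{komar}
\end{equation}
The angular momentum of the $i$th black hole is defined by
\begin{equation}
J_i=\frac18\int_{c_i}\alpha_0=\frac1{16\pi}\oint_{S_i}{*dm}-\frac14\int_{c_i}(\Phi_md\Psi_m-\Psi_md\Phi_m)\,. \label{J}
\end{equation}
This is the usual Komar integral with its electromagnetic correction.\footnote{Suppose $N=1$ and the pull-backs of $\bF$ and $*\bG$ to large spheres tend to their Coulomb values. Then $(\Phi_m,\Psi_m)\to(P,-Q)\cos\theta$, and the correction vanishes at infinity. Since $\alpha_0$ is closed and vanishes along $\axis$, $J_1$ is the total angular momentum $J$. The constants \meq{horpot} are then the potentials $\Phi_H$ and $\Psi_H$ of \eq{first}.}

Substituting $\xi=\chi_i-\Omega_im$, we have along $c_i$
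\begin{align}
\alpha_1&=\omega[m,\chi_i]-2\Omega_i\alpha_0-4(\Phi_id\Psi_m-\Psi_id\Phi_m)\,,\\
\alpha_2&=-\Omega_i\,\omega[m,\chi_i]+\Omega_i^2\alpha_0+2\Omega_i(\Phi_id\Psi_m-\Psi_id\Phi_m)\,,
\end{align}
and $\gamma=\omega[m,\chi_i]$. So
\begin{align}
\int_{c_i}\alpha_1&=-4\Big(\frac{\kappa_iA_i}{4\pi}+4\Omega_iJ_i+2\Phi_iQ_i+2\Psi_iP_i\Big)\,,\label{h1}\\
\int_{c_i}\alpha_2&=4\Omega_i\Big(\frac{\kappa_iA_i}{4\pi}+2\Omega_iJ_i+\Phi_iQ_i+\Psi_iP_i\Big)\,,\\
\int_{c_i}\gamma&=-\frac{\kappa_iA_i}{\pi}\,.\label{h3}
\end{align}

\medskip
\noindent{\bf Calculating the axis terms:}

The zero set of $m$ is a totally geodesic timelike two-surface to which $\xi$ is tangent. Let $\epsilon^{(2)}$ be its area form, oriented by $dt\wedge dz$, and define
\begin{equation}
d\lambda=i_\xi\epsilon^{(2)}\,.
\end{equation}
Up to sign, $\lambda$ is the affine parameter of a light ray of unit Killing energy moving along the axis. Where $\xi$ is timelike, $d\lambda$ is the redshift factor times the proper length orthogonal to $\xi$. Let $L(r)=\int_\axis d\lambda$. The \emph{renormalized axis length} is
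\begin{equation}
\ell=\lim_{r\to\infty}\Big[r-\frac12L(r)\Big]\,. \label{ell}
\end{equation}
The limit exists because $d\lambda=\pm[1+O(r^{-1-\varepsilon})]\,dr$ on the two ends of the axis.

Since $m$ has period $2\pi$, on the axis $dm$ is twice the unit binormal, so $*dm=2\epsilon^{(2)}$. The component of $d\xi$ in the normal plane can be written as $-\varpi\,dm$. Here $\varpi$ is the limit on the axis of the frame-dragging angular velocity $-\xi^am_a/m^bm_b$. Along $\axis$ we thus have
\begin{equation}
\omega[\xi,m]=-2\,d\lambda\,,\qquad\omega[\xi,\xi]=2\varpi\,d\lambda\,, \label{ax}
\end{equation}
while $\omega[m,\eta]$, $d\Phi_m$ and $d\Psi_m$ vanish.

\medskip
\noindent{\bf Calculating the terms at infinity:}

In the Schwarzschild metric, the restrictions to a meridian are
\[
\omega[m,\xi]=-2M\sin\theta\,d\theta\,,\qquad \omega[\xi,m]=2(r-2M)\sin\theta\,d\theta\,,\qquad\omega[\xi,\xi]=0\,.
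\]
By (c), the deviation from this metric changes their integrals over $c_\infty$ by $O(r^{-\varepsilon})$. The electromagnetic terms in $\alpha_1$ and $\alpha_2$ contribute $O(r^{-1})$. Hence, up to terms that vanish as $r\to\infty$,
\begin{equation}
\int_{c_\infty}\alpha_1=4r-12M\,,\qquad\int_{c_\infty}\alpha_2=0\,,\qquad\int_{c_\infty}\gamma=4M-4r\,. \label{inf}
\end{equation}

\medskip
We can now insert these results into \eq{stokes}. For $\alpha_1$, the axis and infinity together give $4r-12M-2L(r)\to4\ell-12M$. Therefore, under assumptions (a)--(c) and for every $h$,
\begin{equation}
3M=\sum_i\Big(\frac{\kappa_iA_i}{4\pi}+4\Omega_iJ_i+2\Phi_iQ_i+2\Psi_iP_i\Big)+\ell\,. \label{smarr1}
\end{equation}
This is our main formula. In the same way, $\alpha_2$ gives
\begin{equation}
\frac12\int_\axis\big(\varpi\,d\lambda-\Phi_\xi d\Psi_\xi+\Psi_\xi d\Phi_\xi\big)
=\sum_i\Omega_i\Big(\frac{\kappa_iA_i}{4\pi}+2\Omega_iJ_i+\Phi_iQ_i+\Psi_iP_i\Big)\,. \label{smarr2}
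\end{equation}
For one black hole, the right-hand side is $\Omega_H(M-\Delta)$.

For $\gamma$, the left-hand side of \eq{stokes} is $\frac1{2\pi}\int_\Sigma R\,dV=-4\int_\Sigma T\,dV$. We obtain
\begin{equation}
\int_\Sigma T\,dV=\ell-M-\sum_i\frac{\kappa_iA_i}{4\pi}\,. \label{trace}
\end{equation}
Eqs.~\meq{smarr1} and \meq{trace} prove \meq{intro1}, and eliminating $\ell$ between them returns \eq{old}. The dominant energy condition implies $T\le0$ \cite{bjs}. In that case $\ell\le M+\sum_i\kappa_iA_i/4\pi$, with equality only if $T$ vanishes on all of $\Sigma$.

\medskip
Some checks are in order. In a spherical solution with $g_{tt}g_{rr}=-1$ we have $\ell=r_h$, and \eq{smarr1} reduces to \eq{sph}. For Kerr-Newman, the Boyer-Lindquist radius is affine on the axis, so $\ell=r_+$. Then \eq{smarr1} is equivalent to $r_+^2-2Mr_++a^2+Q^2+P^2=0$. The integrand of \eq{smarr2} on the northern axis is $2Mar\,dr/(r^2+a^2)^2$, and both sides equal $M\Omega_H$. For collinear Majumdar-Papapetrou black holes, $\kappa_i=\Omega_i=0$, $\Phi_i=1$, $\sum_iQ_i=M$ and $\ell=M$, again in agreement with \eq{smarr1}.

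Up to a factor, \eq{smarr1} is the only linear relation with constant coefficients among $M$, $\kappa A$, $\Omega_HJ$, $\Phi_HQ$, $\Psi_HP$ and $\ell$ that holds for single black holes in all NLG theories. To see this, subtract a multiple of \eq{smarr1} from such a relation so as to remove $\ell$. The Schwarzschild, Kerr, and electric and magnetic Reissner-Nordstr\"om solutions force the remainder to be a multiple of $M-\kappa A/4\pi-2\Omega_HJ-\Phi_HQ-\Psi_HP=\Delta$. Since $\Delta<0$ for a charged static BI black hole, that multiple is zero.

\section{Coupling terms in the first law} \label{sec-first}

In this section we consider one black hole and take the first law \meq{first} as established in \cite{zg,bjs,bo}. Many models, including those of Born-Infeld and Bardeen, have the form
\begin{equation}
h=u\,\hat h(vF,v\tF)\,, \label{uv}
\end{equation}
with a fixed function $\hat h$ and two couplings $u$, $v$. By \eq{stress},
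\begin{equation}
v\frac{\partial h}{\partial v}=\GF\,,\qquad u\frac{\partial h}{\partial u}=\GF-4\pi T\,.
\end{equation}
We integrate \eq{gf} with the help of \eq{stokes}. Only the horizon contributes. Since $\Phi_m\Psi_m$ has the same value at both poles, Eqs.~\meq{merid} and \meq{horpot} give
\begin{equation}
\int_\Sigma\GF\,dV=8\pi(\Psi_HP-\Phi_HQ)\,.
\end{equation}
Combining this with Eqs.~\meq{smarr1} and \meq{trace}, we find
\begin{equation}
vK_v=\frac12(\Psi_HP-\Phi_HQ)\,,\qquad uK_u=M-\frac\ell2-\Omega_HJ-\Phi_HQ\,. \label{Kuv}
\end{equation}
Thus the first law becomes
\begin{align}
\delta M={}&\frac\kappa{8\pi}\delta A+\Omega_H\delta J+\Phi_H\delta Q+\Psi_H\delta P\nonumber\\
&+\Big(M-\frac\ell2-\Omega_HJ-\Phi_HQ\Big)\frac{\delta u}u+\frac12(\Psi_HP-\Phi_HQ)\frac{\delta v}v\,,
\end{align}
which has the same form for every $\hat h$.

The length $\ell$ also has a thermodynamic meaning. Multiply the period of $\phi$ by $s=1-4\mu$, which threads a string of tension $\mu$ along the axis. Then $M$, $A$, $Q$, $P$ are multiplied by $s$, and $J$ by $s^2$. At $s=1$, \eq{smarr1} shows that
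\begin{equation}
\delta M-\frac\kappa{8\pi}\delta A-\Omega_H\delta J-\Phi_H\delta Q-\Psi_H\delta P=-2(\ell-M)\,\delta\mu\,.
\end{equation}
So $\ell-M$ is the thermodynamic length, in the sense of Appels, Gregory and Kubiz\v n\'ak \cite{agk}, of each half of the axis.

\section{Smarr formula and inequality for extremal horizons} \label{sec-ext}

We take the near-horizon geometry of an extremal black hole in the standard form \cite{kl},
\begin{equation}
ds^2=\Gamma(x)\Big(-r^2dt^2+\frac{dr^2}{r^2}\Big)+\frac{dx^2}{V(x)}+V(x)\,(d\phi+kr\,dt)^2\,, \label{nh}
\end{equation}
and assume that the gauge field shares its $SL(2,\mathbb R)\times U(1)$ symmetry. The area element is $dx\,d\phi$, so we may choose $|x|\le a$ with
\begin{equation}
a=\frac A{4\pi}\,.
\end{equation}
The north pole is at $x=-a$. Regularity requires $\Gamma>0$, $V>0$ for $|x|<a$, $V(\pm a)=0$ and $V'(\pm a)=\mp2$. We assume no equatorial symmetry. Since no asymptotic condition enters, $h$ may include a cosmological constant.

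In the frame $e^0=\sqrt\Gamma\,r\,dt$, $e^1=\sqrt\Gamma\,dr/r$, $e^2=dx/\sqrt V$, $e^3=\sqrt V(d\phi+kr\,dt)$, symmetry gives
\begin{equation}
\bF=E\,e^1\wedge e^0+B\,e^2\wedge e^3\,,\qquad\bG=D\,e^1\wedge e^0+H\,e^2\wedge e^3\,,
\end{equation}
where $E$, $B$, $D$, $H$ are functions of $x$. The gauge field equations are
\begin{equation}
(\Gamma E)'=kB\,,\qquad(\Gamma H)'=-kD\,. \label{nhmax}
\end{equation}
The stress-energy tensor is $T_{ab}=\mathrm{diag}(\rho,-\rho,p,p)$, with
\begin{equation}
4\pi\rho=ED+\frac h4\,,\qquad4\pi p=HB-\frac h4\,.\label{rhop}
\end{equation}
Let $e$, $\tilde e$ and $\Gamma_p$ be the averages over the two poles of $\Gamma E$, $\Gamma H$ and $\Gamma$, respectively. The quantities $k$, $e$, $\tilde e$ are the potentials in the near-horizon first law $\delta A=8\pi(k\,\delta J+e\,\delta Q+\tilde e\,\delta P)$ \cite{rotatt,nheg}, although we shall not need this fact.

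\medskip
\noindent{\bf Calculating the area:}

Take $\xi=\partial_t$ and $m=\partial_\phi$. By \eq{nhmax}, we may choose $\Phi_\xi=-r\Gamma E$ and $\Psi_\xi=-r\Gamma H$. On the sphere $t=0$, $r=r_0$, let $\chi=\xi-kr_0m$. Normalizing $\Phi_m$ and $\Psi_m$ as before, we have on this sphere
\begin{equation}
\Phi_\xi-kr_0\Phi_m=-er_0\,,\qquad\Psi_\xi-kr_0\Psi_m=-\tilde er_0\,.
\end{equation}
The vector $\chi$ is parallel to $e_0$ there, and $dm$ has no $e^1\wedge e^3$ component. So $\omega[\chi,m]$ vanishes along the meridian. Moreover,
\[
d\chi\big|_{r_0}=2r_0\,e^0\wedge e^1-\Gamma'r_0^2\,dx\wedge dt+kV\,dr\wedge(d\phi+kr_0\,dt)\,,
\]
which gives $\oint{*d\chi}=-2r_0A$. Thus Eqs.~\meq{h1} and \meq{h3} hold on this sphere after the replacement
\[
(\kappa_i,\Omega_i,\Phi_i,\Psi_i)\ \to\ r_0\,(1,-k,-e,-\tilde e)\,.
\]
Here $J$ is defined by \eq{J}. It does not depend on $r_0$, because $\alpha_0$ is closed and vanishes along the axis.

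Now apply \eq{stokes} to the rectangle $r_1\le r\le r_2$, $|x|\le a$. Its two axis segments have total affine length $2\Gamma_p(r_2-r_1)$. For $\alpha_1$ we find
\[
-4(r_2-r_1)(a-4kJ-2eQ-2\tilde eP)-4\Gamma_p(r_2-r_1)=0\,.
\]
Hence, for every $h$,
\begin{equation}
\frac A{4\pi}+\Gamma_p=4kJ+2eQ+2\tilde eP\,. \label{ext}
\end{equation}
This Smarr formula involves only the charges, their potentials and the squared $AdS_2$ radius at the poles. For $\gamma$, using $\nu=\Gamma\,dr\wedge dx$, the same rectangle gives
\begin{equation}
\Gamma_p-a=-2\pi\int_{-a}^aT\,\Gamma\,dx\,. \label{exttrace}
\end{equation}

\medskip
\noindent{\bf Eliminating $\Gamma_p$:}

Since $T_{22}=T_{33}$, \eq{c1} of appendix \ref{app-curv} gives $2\Gamma\Gamma''=\Gamma'^2+k^2$. Differentiating, we obtain $\Gamma'''=0$. As in Einstein-Maxwell theory \cite{kl},
\begin{equation}
\Gamma=\Gamma_0+\Gamma_1x+\Gamma_2x^2\,,\qquad4\Gamma_0\Gamma_2=\Gamma_1^2+k^2\,,\qquad\Gamma_p=\Gamma_0+\Gamma_2a^2\,. \label{quad}
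\end{equation}
Here $\Gamma_0>0$ and so $\Gamma_2\ge0$. It follows that $\Gamma_p\ge2a\sqrt{\Gamma_0\Gamma_2}\ge|k|a$. Without any energy condition, \eq{ext} therefore implies
\begin{equation}
4kJ+2eQ+2\tilde eP\ge(1+|k|)\frac A{4\pi}\,. \label{univ}
\end{equation}
Extreme Kerr, with $k=1$ and $A=8\pi J$, attains equality.

Suppose next that the dominant and strong energy conditions hold, so that $0\le p\le\rho$. Then $T=2(p-\rho)\le0$, and \eq{exttrace} gives $\Gamma_p\ge a$. At the poles, \eq{c2} reduces to
\begin{equation}
1\mp\Gamma'(\pm a)=8\pi p\,\Gamma\big|_{x=\pm a}\ge0\,.
\end{equation}
Adding these two inequalities shows that $\tau\equiv2\Gamma_2a\le1$. If $|k|\ge1$, then $\tau>0$ by \eq{quad}, and
\begin{equation}
\Gamma_p\ge\frac a2\Big(\frac{k^2}\tau+\tau\Big)\ge\frac a2(k^2+1)\,,
\end{equation}
because $k^2/\tau+\tau$ decreases on $0<\tau\le1$. Substitution into \eq{ext} finally yields
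\begin{equation}
4kJ+2eQ+2\tilde eP\ge\frac A{4\pi}\max\Big\{2,\frac{3+k^2}2\Big\}\,. \label{sharp}
\end{equation}
Extreme Kerr-Newman horizons have $T=0$ and realize every $|k|\le1$, so they attain equality throughout this range. For $|k|>1$, \eq{sharp} is strictly stronger than what the sign of $T$ alone provides. We show in section \ref{sec-bi} that it is optimal there too.

\section{Application to Bardeen black holes} \label{sec-bardeen}

The Bardeen metric has
\begin{equation}
-g_{tt}=g^{rr}=1-\frac{2Mr^2}{(r^2+q^2)^{3/2}}\,.
\end{equation}
It solves the field equations with $P=q>0$, $Q=0$ and \cite{abg}
\begin{equation}
h=\frac{12M}{q^3}\left(\frac{\sqrt{q^2F/2}}{1+\sqrt{q^2F/2}}\right)^{5/2}\,.
\end{equation}
Put $w=\sqrt{r_h^2+q^2}$. Then
\begin{equation}
\ell=r_h=\frac{2Mr_h^3}{w^3}\,,\qquad\frac{\kappa A}{4\pi}=\frac{Mr_h^3(r_h^2-2q^2)}{w^5}\,.
\end{equation}
From the metric alone, \eq{smarr1} now gives the magnetic potential
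\begin{equation}
\Psi_H=\frac{3M}{2q}\Big(1-\frac{r_h^5}{w^5}\Big)\,.
\end{equation}
The Lagrangian has the form \meq{uv} with $u=12M/q^3$ and $v=q^2$. So $MK_M=uK_u$ and $qK_q=2vK_v-3uK_u$, and \eq{Kuv} yields
\begin{equation}
K_M=1-\frac{r_h^3}{w^3}\,,\qquad K_q=\frac{3M}{2q}\Big(\frac{r_h^5+2q^2r_h^3}{w^5}-1\Big)\,.
\end{equation}
These three expressions agree with those obtained in \cite{zg} by integrating over the exterior.

\section{Application to Born-Infeld theory} \label{sec-bi}

The BI Lagrangian is
\begin{equation}
h=\frac4{b^2}\left(\sqrt{1+\tfrac12b^2F-\tfrac1{16}b^4\tF^2}-1\right)\,,
\end{equation}
which has the form \meq{uv} with $u=b^{-2}$ and $v=b^2$. The quantity conjugate to $b$ is therefore
\begin{equation}
K_b=\frac1{2b}\Big(\ell-M-\frac{\kappa A}{4\pi}\Big)
\end{equation}
at any spin and any value of $b$. Eqs.~\meq{smarr1} and \meq{smarr2} are exact constraints on the rotating solutions of \cite{cw} that use only data on the boundary of the $(r,\theta)$ domain.

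We turn to the optimality of \eq{sharp}. The rotating BI near-horizon solutions were found by Hale, Hennigar and Kubiz\v n\'ak \cite{hhk}. We rederive them in a form that suits the limit we need.

For the fields of section \ref{sec-ext}, $h=4b^{-2}\big[\sqrt{(1+b^2B^2)(1-b^2E^2)}-1\big]$, with $D=-\frac14\partial h/\partial E$ and $H=\frac14\partial h/\partial B$. These relations and \eq{rhop} are equivalent to
\begin{equation}
D+iB=\frac{E+iH}n\,,\qquad4\pi p=\frac{1-n}{b^2}\,,\qquad\rho=\frac pn\,,
\end{equation}
where $n=\sqrt{1-b^2(E^2+H^2)}$. In particular, $0\le p\le\rho$.

For constants $\Gamma_0>0$, $k>0$ and $0\le\sigma<1$, set
\begin{equation}
y=\frac{kx}{2\Gamma_0}\,,\qquad\Gamma=\Gamma_0(1+y^2)\,,\qquad V=\frac{4\Gamma_0}{k^2}\frac{U(y)}{1+y^2}\,.
\end{equation}
This $\Gamma$ satisfies \eq{quad}. The gauge field equations \meq{nhmax} are solved by
\begin{equation}
\Gamma(E+iH)=\frac{\sigma\Gamma_0}b\,e^{-i\vartheta}\,,\qquad n=\sqrt{1-\frac{\sigma^2}{(1+y^2)^2}}\,,\qquad\vartheta(y)=\int_0^y\frac{2\,d\bar y}{n\,(1+\bar y^2)}\,.
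\end{equation}
With $\beta=2\Gamma_0/b^2$, the Einstein equation \meq{c2} becomes
\begin{equation}
y\frac{dU}{dy}-U=-(1+y^2)+g(y)\,,\qquad g(y)=\frac{\beta\sigma^2}{1+n(y)}\,. \label{Ueq}
\end{equation}
By appendix \ref{app-curv}, the remaining Einstein equations then hold as well. The smooth even solution of \eq{Ueq} is
\begin{equation}
U(y)=1-g(0)-y^2-y\int_0^y\frac{g(0)-g(\bar y)}{\bar y^2}\,d\bar y\,. \label{U}
\end{equation}
Note that $0\le g<\beta$ and that $g$ is nonincreasing in $|y|$. Hence $U$ is strictly decreasing for $y>0$.

Fix $k_*>1$, put $y_*=1/k_*$, and take any $0<\beta<1$. At $\sigma=0$ we have $U(y_*)=1-y_*^2>0$. As $\sigma\to1$, the nonnegative function $g(0)-g(y)$ tends to $\beta n_1/(1+n_1)$, where
\[
n_1=\sqrt{1-(1+y^2)^{-2}}=\sqrt2\,|y|+O(|y|^3)\,.
\]
By Fatou's lemma, the integral in \eq{U} then diverges, and $U(y_*)\to-\infty$. By continuity, there is a $\sigma<1$ for which $U(y_*)=0$. For this $\sigma$, $U>0$ on $|y|<y_*$, and the poles lie at $y=\pm y_*$.

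The functions $U$ and $g$ do not depend on $k$, so $k$ is still free. By \eq{Ueq}, the regularity conditions $V'(\pm a)=\mp2$ fix it to be
\begin{equation}
k=\frac1{y_*}\Big(1-\frac{g(y_*)}{1+y_*^2}\Big)>0\,.
\end{equation}
We thus have a smooth near-horizon solution for each $\beta\in(0,1)$, with
\begin{equation}
a=\frac{2\Gamma_0y_*}k\,,\qquad\frac{\Gamma_p}a=\frac{k(1+y_*^2)}{2y_*}\,.
\end{equation}
Let $\beta\to0$. Since $g<\beta$, we get $k\to k_*$ and $\Gamma_p/a\to(1+k_*^2)/2$. By \eq{ext},
\begin{equation}
\frac{4kJ+2eQ+2\tilde eP}{A/4\pi}\ \longrightarrow\ \frac{3+k_*^2}2\,.
\end{equation}
Negative $k$ follows from $\phi\to-\phi$. So BI horizons approach equality in \eq{sharp} at every $|k|>1$, and no larger continuous function of $k$ can replace its right-hand side.

As a by-product, we can evaluate the charges of these solutions, which were given as integrals over the horizon in \cite{hhk}. Write $Z=\sigma\Gamma_0/b$ and $\vartheta_*=\vartheta(y_*)$. Integrating \eq{nhmax} gives $P=\tilde e=0$, $Q=(Z/k)\sin\vartheta_*$ and $e=Z\cos\vartheta_*$. Then \eq{ext} determines the angular momentum:
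\begin{equation}
J=\frac{a+\Gamma_p}{4k}-\frac{Z^2\sin2\vartheta_*}{4k^2}\,.
\end{equation}

\section{Conclusions} \label{sec-con}

We have shown that the coupling term in the Smarr formula of a rotating NLG black hole is determined by the metric on the rotation axis, together with $M$, $\kappa$ and $A$. This gives the two formulas \meq{smarr1} and \meq{smarr2}, whose form is the same for all Lagrangians. They hold for any number of horizons, degenerate or not. The first extends the spherical result of \cite{dr} to arbitrary rotation. On extremal horizons the same identities give the area formula \meq{ext} and the inequalities \meq{univ} and \meq{sharp}. The last of these is optimal among near-horizon geometries for every $k$.

Several questions remain open. For rotating black holes we have not expressed $\ell$ through horizon data alone, and we have not found a counterpart of \eq{sharp} at nonzero temperature. We also do not know whether the BI horizons that approach equality in \eq{sharp} extend to asymptotically flat black holes.

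\appendix
\section{Calculations on the horizon} \label{app-hor}

We drop the index $i$. On a Killing horizon, $R_{ab}\chi^a\chi^b=0$ \cite{wald}. In four dimensions, both ${*F}_a{}^cF_{bc}$ and $F_a{}^cF_{bc}-{*F}_a{}^c{*F}_{bc}$ are proportional to $g_{ab}$. Since $\chi$ is null, \eq{ricci} gives
\begin{equation}
h_F\,|i_\chi\bF|^2=0\,,\qquad|i_\chi{*\bF}|^2=|i_\chi\bF|^2\,.
\end{equation}
As $h_F\ne0$, the one-forms $i_\chi\bF$ and $i_\chi{*\bF}$ are null. They are orthogonal to $\chi$ and hence proportional to it. The same is then true of $i_\chi{*\bG}$. So $\Phi_\chi$ and $\Psi_\chi$ are constant on $S$, which is the zeroth law of \cite{rasheed,bjs}. At points where $\chi=0$, these statements and the next are trivial.

Let $s_1$, $s_2$ be an orthonormal basis tangent to $S$. The dual of the bivector $s_1\wedge\chi$ is $\pm\chi\wedge s_2$, so
\begin{equation}
\omega[\chi,\eta](s_1)=\pm d\eta(\chi,s_2)\,.
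\end{equation}
For $\eta=\chi$ this vanishes, because $\chi^a\nabla_a\chi^b=\kappa\chi^b$. For $\eta=m$, the relation $[\chi,m]=0$ gives $dm(\chi,s_2)=d\chi(m,s_2)$. This also vanishes, since $m$ is tangent to $S$ and the one-form $\chi$ pulls back to zero on $S$. Finally, \eq{komar} follows from \eq{merid} and the standard horizon integral $\oint_S{*d\chi}=-2\kappa A$ \cite{wald}.

\section{Curvature of the near-horizon metric} \label{app-curv}

Put $\Gamma=W^2$. In the frame of section \ref{sec-ext}, the Ricci tensor of \meq{nh} is diagonal, with
\begin{align}
R_{11}=-R_{00}&=-\frac1{W^2}-\frac{VW'^2}{W^2}-\frac{VW''}W-\frac{V'W'}W+\frac{k^2V}{2W^4}\,,\\
R_{22}&=-\frac{V''}2-\frac{2VW''}W-\frac{V'W'}W\,,\\
R_{33}&=-\frac{V''}2-\frac{V'W'}W-\frac{k^2V}{2W^4}\,.
\end{align}
Two of Einstein's equations are therefore
\begin{align}
R_{22}-R_{33}&=-\frac V{2\Gamma^2}\big(2\Gamma\Gamma''-\Gamma'^2-k^2\big)=0\,,\label{c1}\\
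\Gamma\Big(R_{22}-\frac R2\Big)&=1+\frac{V'\Gamma'}2+\frac{V(\Gamma'^2-k^2)}{4\Gamma}=8\pi p\,\Gamma\,.\label{c2}
\end{align}
Suppose that Eqs.~\meq{c1}, \meq{c2} and \meq{nhmax} hold. Then $R_{ab}-\frac12Rg_{ab}-8\pi T_{ab}$ has the form $\mathrm{diag}(-\mathcal E,\mathcal E,0,0)$ for some function $\mathcal E(x)$, and it is divergence free. The $e^2$ component of its divergence gives $\Gamma'\mathcal E=0$. In section \ref{sec-bi}, $\Gamma'$ vanishes only at $x=0$, so $\mathcal E=0$ everywhere by continuity.

\end{document}
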